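\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}
\def\GL{{\rm GL}}
\def\Hom{{\rm Hom}}
\def\eps{\varepsilon}
\newcommand{\gs}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Optimal subspace codes in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

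\begin{abstract}
For every prime power $q$ and every sufficiently large even $n$ we determine exactly the maximum number $\cA_q(n,4;3)$ of planes of $\PG(n-1,q)$ no two of which share a line. For $n\equiv5\pmod 6$, the only other residue class in which no $q$--Steiner system exists, we determine it up to an additive constant smaller than $q^4$. We also obtain infinitely many exact values of $\cA_q(n,2k-2;k)$ for every $k\ge3$ and, for all fixed $q$, $k$, $\delta$, the order of magnitude of the gap between $\cA_q(n,2\delta;k)$ and the packing bound.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$ and let $V$ be a vector space of dimension $n$ over $\GF(q)$. The {\em subspace distance} between two subspaces $U$, $U'$ of $V$ is $\dim(U+U')-\dim(U\cap U')$. A {\em constant--dimension code} is a set of $k$--subspaces of $V$, and $\cA_q(n,2\delta;k)$ denotes the largest size of such a code with all distances at least $2\delta$. These codes are used to correct errors in network coding \cite{KK}, and the central question of their theory is to find the numbers $\cA_q(n,2\delta;k)$.

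Put $t=k-\delta+1$. The distance condition says that no $t$--subspace lies in two codewords. Writing $\gs{n}{t}$ for the Gaussian coefficient and $[n]=(q^n-1)/(q-1)$, one has the {\em packing bound} and the {\em Johnson bound} \cite{XF}:
$$
\cA_q(n,2\delta;k)\le \gs{n}{t}\Big/\gs{k}{t},\qquad
\cA_q(n,2\delta;k)\le \frac{[n]}{[k]}\,\cA_q(n-1,2\delta;k-1).
$$
Kiermaier and Kurz \cite{KiK} sharpened the second one by means of divisible codes. A code attaining the first one is a {\em $q$--Steiner system}, and it can exist only if
\begin{equation}\label{div}
\gs{k-i}{t-i}\ \mbox{ divides }\ \gs{n-i}{t-i}
\end{equation}
for $0\le i<t$. For fixed $q,k,t$ and growing $n$, Blackburn and Etzion \cite{BE} showed that the packing bound is attained up to a factor $1-o(1)$. Keevash, Sah and Sawhney \cite{KSS} proved that it is attained exactly if \eqref{div} holds for all $i$ and $n$ is large; the first example with $t\ge2$ had been found in \cite{BEOVW}. When \eqref{div} fails and $2\le t<k\le n/2$, the only exact values of which we are aware are $\cA_2(6,4;3)=77$ \cite{HKK} and $\cA_2(8,6;4)=257$ \cite{HHKKW}.

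The most studied case is that of planes pairwise meeting in at most a point, see for instance \cite{AHL, CMP, Ku}. Our main result, Theorem \ref{planes}, states that for every $q$ and all large even $n$
$$
\cA_q(n,4;3)=\frac1{q^2+q+1}\left(\frac{(q^n-1)(q^{n-1}-q^3+q^2-1)}{(q-1)(q^2-1)}-c\right),
$$
where $c=0$, $q^3-q^2$, $q^3$ according as $n\equiv0,2,4\pmod 6$. This is the bound of Kiermaier and Kurz. For $n\equiv1,3\pmod 6$ the value is given by \cite{KSS}. For $n\equiv5\pmod 6$ we show that the bound of Kiermaier and Kurz is never attained, and that for large $n$ it is missed by a constant smaller than $q^4$.

The paper is arranged as follows. Section \ref{pre} collects the results that we quote. In Section \ref{leave} we prove that a sparse set of $t$--subspaces is the set left uncovered by some code as soon as the corresponding linear equations have an integer solution. The authors of \cite{KSS} remark, without giving a proof, that their theorem extends to pseudorandom sets of $t$--subspaces, and we need a precise statement of this kind. Our argument follows the absorption scheme of \cite{KSS, Ke}, with a single absorber for all possible remainders as in \cite{DP} and with regularity boosting as in \cite{GKLO}. It is short because a Gabidulin code provides explicit generators for the relevant lattice. In Section \ref{main} we construct the sets of lines which an optimal plane code leaves uncovered. Here the analogy with triple systems breaks down, since besides the counting conditions there are obstructions in characteristic $p$. We remove them by placing symplectic geometries along a Segre variety. Section \ref{other} treats the remaining parameters. In particular, the gap to the packing bound has order exactly $q^{in}$, where $i$ is the largest index for which \eqref{div} fails.

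Dimensions are vector space dimensions. Points, lines, planes and solids are subspaces of dimension $1$, $2$, $3$ and $4$. An {\em embedding} is an injective linear map.

\section{Preliminaries}\label{pre}

Fix $1\le t<k$. A {\em block} is a $k$--subspace, a {\em code} is a set of blocks no two of which share a $t$--subspace, and its {\em leave} is the set of $t$--subspaces lying in no codeword. We identify a set or multiset of subspaces with the formal sum of its members. For a subspace $S$ let $\partial_iS$ be the sum of its $i$--subspaces. We extend $\partial_i$ linearly and put $\partial=\partial_t$. We say that $S$ is {\em inside} a set $\cK$ of $t$--subspaces if $\partial S\subseteq\cK$.

Let $\Lambda=\Lambda_{t,k}$ be the group generated by the elements $\partial Q$, $Q$ a block. The leave $\cL$ of a code satisfies $\partial V-\cL\in\Lambda$. By \cite{Ka}, the incidence matrix of $t$--subspaces and blocks of a space of dimension $k+t$ is non--singular over the rationals. Hence there is a positive integer $D=D(q,t,k)$ such that:
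\begin{itemize}
\item[(D)] if $e$ is a $t$--subspace of a $(k+t)$--subspace $S$, then $De$ is an integer combination of the elements $\partial Q$, $Q\le S$, with coefficients bounded in terms of $q,t,k$.
\end{itemize}

An integer combination $g$ of $t$--subspaces is {\em $p$--trivial} if $ag\in\Lambda$ for some integer $a$ prime to $p$. The $p$--trivial elements form a group. If $\dim S=s\ge k$, then $\partial S$ is $p$--trivial, because $\sum_{Q\le S}\partial Q=\gs{s-t}{k-t}\partial S$. In particular every leave is $p$--trivial.

Let $n\ge k+t$ and $m_i=\gs ni-\gs n{i-1}$. It is known that, up to a power of $p$, the index of $\Lambda_{t,k}$ in the group of all integer combinations of $t$--subspaces is
\begin{equation}\label{index}
\prod_{i=0}^{t}\gs{k-i}{t-i}^{m_i}.
\end{equation}
This follows from Chandler's diagonal form \cite{Ch}, which refines the rank formula of \cite{FY}; see also \cite{CSX, Sin}.

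\begin{lemma}\label{lattice}
Let $n\ge k+t$. An integer combination $g$ of $t$--subspaces lies in $\Lambda$ if and only if it is $p$--trivial and $\partial_ig$ is divisible by $\gs{k-i}{t-i}$ for all $i<t$.
\end{lemma}
\begin{proof}
Necessity is clear. Localize at a prime different from $p$, and let $\Lambda'_{t,k}\supseteq\Lambda_{t,k}$ be defined by the divisibility conditions. It suffices to show that $\Lambda'_{t,k}=\Lambda_{t,k}$. We use induction on $t$, the case $t=0$ being trivial. We have $\partial_i\partial_{t-1}g=[t-i]\partial_ig$ and
\begin{equation}\label{gauss}
[t-i]\gs{k-i}{t-i}=[k-t+1]\gs{k-i}{t-1-i}.
\end{equation}
So, by induction, $g\in\Lambda'_{t,k}$ if and only if $\partial_{t-1}g\in[k-t+1]\Lambda_{t-1,k}$. The image of $\partial_{t-1}$ is $\Lambda_{t-1,t}$, and it contains $[k-t+1]\Lambda_{t-1,k}=\partial_{t-1}\Lambda_{t,k}$. Thus the index of $\Lambda'_{t,k}$ equals that of $[k-t+1]\Lambda_{t-1,k}$ in $\Lambda_{t-1,t}$. Computing the latter with \eqref{index}, \eqref{gauss} and $\sum_{i<t}m_i=\gs n{t-1}$, we obtain the index of $\Lambda_{t,k}$.
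\end{proof}

Next we recall the upper bounds for $t=2$. Let $n\ge k\ge3$, let $r$ be the remainder of $n-1$ modulo $k-1$, and put
$$
B_n=\frac{[n-1]-q^{k-1}[r]}{[k-1]}.
$$
If $[r]<k-1$, then $\cA_q(n-1,2k-2;k-1)=B_n$, see \cite{Be} for $r\le1$ and \cite{NS} in general. Let $\Sigma$ be the set of non--negative integer combinations of the numbers $q^i[k-i]$, $0\le i<k$. The bound of \cite{KiK} then says that every code $\cC$ satisfies
\begin{equation}\label{kk}
[n]B_n-[k]\,|\cC|\in\Sigma .
\end{equation}

\begin{lemma}\label{gap}
If $a<k$ is an integer, then $aq^k-[k]\notin\Sigma$.
\end{lemma}
\begin{proof}
Suppose that $aq^k-[k]=\sum a_iq^i[k-i]$ with $a_i\ge0$. Multiplying by $q-1$ gives $\sum a_iq^i=uq^k-1$, where $u\ge1$ and $\sum a_i=a(q-1)+u-1$. At least $k(q-1)+(u-1)q$ terms are needed to write $uq^k-1$ as a sum of powers $q^i$ with $i<k$. Hence $a\ge k$.
\end{proof}

Finally, we use two results on graphs and hypergraphs.

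\begin{lemma}\label{hax}\cite{Ha}
If the vertices of a graph of maximum degree $\Delta$ are partitioned into non--empty classes of size at least $2\Delta$, then some independent set meets every class.
\end{lemma}

\begin{lemma}\label{egj}\cite[Theorem 1.2]{EGJ}
Let $0<\beta<1$, $\nu\ge2$, $\eta=\beta/(50\nu^2)$, and let $\Delta$ be sufficiently large. Consider a $\nu$--uniform hypergraph with at most $\exp(\Delta^{\eta^2})$ edges, in which every vertex lies in at most $\Delta$ edges and every two vertices lie in at most $\Delta^{1-\beta}$ edges. Let at most $\exp(\Delta^{\eta^2})$ non--negative weight functions $\omega$ on the edges be given, each with total weight $|\omega|\ge\Delta^{1+\beta}\max\omega$. Then there is a matching which has weight $(1\pm\Delta^{-\eta})|\omega|/\Delta$ for each of them.
\end{lemma}

\section{Codes with a prescribed leave}\label{leave}

{\bf In this section $q,t,k$ are fixed, $n$ is sufficiently large and $N=q^n$.} The {\em degree} of a multiset of subspaces is the largest number of its members through a $(t-1)$--subspace, and its {\em multiplicity} is the largest number through a $t$--subspace. It is {\em sparse} if its degree is at most $N^{1-\alpha}$ for a constant $\alpha>0$, and {\em thin} if it is sparse and has multiplicity $n^{O(1)}$. In each statement, the constants in the conclusion and the threshold for $n$ depend only on $q,t,k$ and on the constants in the hypothesis.

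\subsection{The geometric setting}

Let $U$ be a space of dimension $k$ and let $L_1,\dots,L_\nu$ be its $t$--subspaces. Let $\varphi,u_1,\dots,u_\nu$ be linear maps from $U$ to some space, with $u_i(L_i)=0$. Suppose that all the maps $\varphi_J=\varphi+\sum_{i\in J}u_i$, $J\subseteq\{1,\dots,\nu\}$, are injective. Since $\varphi_J(L_i)=\varphi_{J\cup\{i\}}(L_i)$, we have
\begin{equation}\label{cube}
\sum_J(-1)^{|J|}\,\partial\varphi_J(U)=0.
\end{equation}

\begin{cons}\label{c1}
Take $M=U\oplus U/L_1\oplus\dots\oplus U/L_\nu$, let $\varphi$ be the inclusion of $U$ and let $u_i$ be the natural map onto $U/L_i$. We call this configuration the {\em cube}, and the blocks $U_J=\varphi_J(U)$ its {\em vertices}. Put $h=\dim M$. Comparing components gives the following properties.
\begin{itemize}
\item[(C1)] The $t$--subspace $\varphi_J(L_i)$ lies in exactly two vertices, namely $U_{J\setminus\{i\}}$ and $U_{J\cup\{i\}}$.
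\item[(C2)] If $1\ne i\in J$, then $U_J$ meets $U_\emptyset+U_{\{1\}}=U\oplus U/L_1$ in a subspace of $\varphi_{J\cap\{1\}}(L_i)$.
\end{itemize}
Any two blocks meeting in exactly a $t$--subspace can be identified with $U_\emptyset$ and $U_{\{1\}}$.
\end{cons}

A set $\cK$ of $t$--subspaces of $V$ is {\em $\gamma$--rich} if, for every subspace $S$ with $\dim S<h$, there are at least $\gamma N$ vectors $v\notin S$ such that all $t$--subspaces of $\langle S,v\rangle$ not contained in $S$ belong to $\cK$. Adding one vector at a time, we deduce:
\begin{itemize}
\item[(R)] if $\dim M\le h$ and $M_0\le M$ has codimension $c$, then every embedding $M_0\to V$ has at least $\gamma^hN^c$ extensions to an embedding of $M$ which send all $t$--subspaces not contained in $M_0$ into $\cK$.
\end{itemize}

\begin{prop}\label{host}
\begin{itemize}
\item[1)] For every $0<\eps<1$ there are a sparse $N^{-\eps}$--rich set $\cK$ and a thin set $\cG$ of blocks such that every element of $\Lambda$ supported on $\cK$ is an integer combination of the elements $\partial Q$, $Q\in\cG$.
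\item[2)] $\Lambda$ is generated by the elements $\partial Q$ with $Q$ in a set of multiplicity $n^{O(1)}$.
\end{itemize}
\end{prop}
\begin{proof}
{\em Step 1: a configuration of bounded size.} Let $m\ge k$ be a large constant and regard $U$ as a subspace of $E=\GF(q^m)$. Let $\cR$ be the Gabidulin code consisting of the maps $U\to E$, $x\mapsto\sum_{i<t}a_ix^{q^i}$, $a_i\in E$. Restriction to any $L_i$ is a bijection from $\cR$ to $\Hom(L_i,E)$. Choose a set $\cK_0$ of $\GF(q)$--subspaces of $E$ by including each one independently with probability $1/(4\nu)$. Let $\cR_0$ be the set of all $\psi\in\cR$ with $\psi(L_i)\in\cK_0$ for some $i$. With positive probability the following hold.
\begin{itemize}
\item[(a)] For every $S\le E$ with $\dim S<h$ there is $v\notin S$ such that all subspaces of $\langle S,v\rangle$ not contained in $S$ belong to $\cK_0$.
\item[(b)] Of the $|E|$ members of $\cR$ with a given restriction to a given $(t-1)$--subspace of $U$, at most half lie in $\cR_0$.
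\end{itemize}
Indeed, there are $|E|^{O(1)}$ conditions, and each fails with probability $\exp(-\Omega(|E|))$. In (a), the different spaces $\langle S,v\rangle$ give $\Omega(|E|)$ independent trials with success probability bounded below. In (b), the count has mean at most $|E|/4$ and depends on at most $\nu|E|$ independent choices, each changing it by at most $\nu q^{t^2}$, so the bounded differences inequality applies. Fix such a set $\cK_0$.

{\em Step 2: the sets $\cK$ and $\cG$.} Write $V=V_0\oplus E^s$ with $\dim V_0<m$, let $\pi_0,\dots,\pi_s$ be the projections, and put $s_0=\lfloor\eps n/m\rfloor$. Let $\cK$ consist of the $t$--subspaces $e$ with $\pi_j(e)\in\cK_0$ for $1\le j\le s_0$. Given $S\le V$ with $\dim S<h$, apply (a) to $\pi_j(S)$ to get $v_j$. Every $v$ with $\pi_j(v)=v_j$ for $1\le j\le s_0$ has the property required for richness, so $\cK$ is $N^{-\eps}$--rich.

Call $j\in\{1,\dots,s\}$ {\em regular} for an embedding $\varphi:U\to V$ if $j\le s_0$ and $\pi_j\varphi\in\cR_0$, or if $j>s_0$ and $\pi_j\varphi\in\cR$. Let $\cG$ be the set of images of the embeddings having fewer than $k+\nu$ irregular indices. There are $n^{O(1)}$ ways to choose these indices, the corresponding maps $\pi_j\varphi$, and $\pi_0\varphi$. Once this is done, $\varphi$ is determined by its restriction to any $t$--subspace. Moreover, by (b), at most $2^{k+\nu-s_0}N$ such maps $\varphi$ have a given restriction to a $(t-1)$--subspace. Hence $\cG$ is thin.

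Let $\varphi$ be an embedding such that $\pi_j\varphi(L_i)\in\cK_0$ for all $i$ and all irregular $j\le s_0$. We claim that $\partial\varphi(U)$ is generated by $\cG$, and argue by induction on the number of irregular indices. We may assume that there are at least $k+\nu$ of them. Choose at most $k$ of the maps $\pi_j\varphi$ whose kernels intersect trivially, and then $\nu$ further irregular indices $j_1,\dots,j_\nu$. Let $\psi_i\in\cR$ agree with $\pi_{j_i}\varphi$ on $L_i$; note that $\psi_i\in\cR_0$ if $j_i\le s_0$. Let $\varphi_J$ arise from $\varphi$ by replacing $\pi_{j_i}\varphi$ with $\psi_i$ for all $i\in J$. For $J\ne\emptyset$ this map is injective, satisfies our hypothesis and has fewer irregular indices. So \eqref{cube} proves the claim.

Taking $s_0=0$ in this argument gives 2). In the situation of 1), the claim shows that $\cG$ generates a group containing $\Lambda_\cK$, the group generated by the $\partial Q$ with $Q$ inside $\cK$. By (R), each member of $\cK$ lies in a block inside $\cK$, hence in a member of $\cG$. Thus $\cK$ is sparse.

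{\em Step 3: elements of $\Lambda$ supported on $\cK$.} A {\em cover} of a $t$--subspace $e$ is a block through $e$ whose other $t$--subspaces belong to $\cK$. By (R) we can fix a cover $Q_e$ of every $e$. If two covers $Q,Q'$ of $e$ meet exactly in $e$, extend them by (R) to a cube. By (C2) all other vertices are inside $\cK$, so $\partial Q\equiv\partial Q'\pmod{\Lambda_\cK}$ by \eqref{cube}. The same congruence holds for any two covers of $e$, since (R) provides a third one meeting $Q+Q'$ exactly in $e$.

Now extend an arbitrary block $Q=U_\emptyset$ to a cube by (R). The vertices $U_{\{i\}}$ are covers of the $t$--subspaces of $Q$, and those with $|J|\ge2$ are inside $\cK$. Hence $\partial Q\equiv\sum_{e\le Q}\partial Q_e$. By linearity, every $g=\sum g_e\,e\in\Lambda$ satisfies $g\equiv\sum g_e\,\partial Q_e\pmod{\Lambda_\cK}$. If $g$ is supported on $\cK$, the blocks $Q_e$ which occur are inside $\cK$, and so $g\in\Lambda_\cK$.
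\end{proof}

We shall extend many embeddings simultaneously, according to one of the following {\em patterns} $M_0\le M$.
\begin{itemize}
\item $\dim M_0=t$ and $\dim M\in\{k,k+t\}$. The only {\em root} is $M_0$, and all other $t$--subspaces of $M$ are {\em new}.
\item $M$ is the cube and $M_0$ is $U_\emptyset$ or $U_\emptyset+U_{\{1\}}$. The {\em roots} are the $t$--subspaces of these one or two vertices, and all other $t$--subspaces of vertices are {\em new}.
\end{itemize}
In each pattern a new subspace meets $M_0$ in a proper subspace of a root.

\begin{lemma}\label{embed}
There is a constant $c_0>0$ with the following property. Let $\cK$ be $\gamma$--rich and let $\theta\le c_0\gamma^h$. Let $(\varphi_a)$ be a family of embeddings $M_0\to V$ such that the multiset of images of the roots has degree at most $\theta N$, and let $\cF$ be a set of $t$--subspaces of degree at most $\theta N$. Then the $\varphi_a$ extend to embeddings of $M$ such that the images of the new subspaces are all distinct and lie in $\cK\setminus\cF$.
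\end{lemma}
\begin{proof}
Put $c=\dim M/M_0$. Let $e$ be new and $j=\dim(e\cap M_0)<t$. A given $t$--subspace $e'$ of $V$ is the image of $e$ under $O(N^{c-t+j})$ extensions of $\varphi_a$, and under none unless $\varphi_a(e\cap M_0)\le e'$. In a multiset of $t$--subspaces of degree at most $\theta N$, a $j$--subspace lies in at most $\theta N^{t-j}$ members. So for fixed $a$ the last inclusion holds for at most $\theta N^{t-j}$ members $e'$ of $\cF$, and for fixed $e'$ it holds for $O(\theta N^{t-j})$ indices $a$.

Therefore $O(\theta N^c)$ extensions of $\varphi_a$ send a new subspace into $\cF$. By (R), at least $\gamma^hN^c/2$ extensions send all new subspaces into $\cK\setminus\cF$. Each of these shares the image of a new subspace with $O(\theta N^c)$ extensions of the other embeddings. Now apply Lemma \ref{hax}.
\end{proof}

Suppose that the images of the roots and the set $\cF$ are both sparse. Using Proposition \ref{host} with $\eps$ small enough, we see that the images of the new subspaces can be chosen distinct, outside $\cF$, and forming a sparse set. We call such extensions {\em fresh}.

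\subsection{Completing a code}

A set of $t$--subspaces is {\em decomposable} if it is the set of $t$--subspaces covered by a code.

\begin{prop}\label{absorber}
Let $\cK$ be as in Proposition \ref{host} and let $\cL$ be a sparse set of $t$--subspaces. There is a sparse set $\cB$ of $t$--subspaces, disjoint from $\cK\cup\cL$, such that $\cB\cup\cX$ is decomposable for every $\cX\subseteq\cK$ with $\cX\in\Lambda$.
\end{prop}
\begin{proof}
A {\em system} is a thin multiset of blocks, each member carrying a sign, such that every $\cX$ as in the statement is the sum of the signed elements $\pm\partial Q$ over some submultiset.

A system exists. Indeed, write $\cX=\sum_{Q\in\cG}c_Q\partial Q$ and reduce the coefficients to the range $0,\dots,D-1$. This changes the sum by $Dg$, where $g$ has coefficients of size $n^{O(1)}$ and is supported on the $t$--subspaces of the members of $\cG$. Extend each of these $t$--subspaces freshly to a $(k+t)$--subspace. By (D), it suffices to take the blocks of these subspaces and the blocks of $\cG$, each $n^{O(1)}$ times with each sign.

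Call a $t$--subspace {\em bad} for a system if it lies in two negative members, or if it lies in one and belongs to $\cK\cup\cL$. Call it {\em old} if it lies in some member. We transform the system in two stages. In both, the fresh subspaces are chosen outside $\cK\cup\cL$ and outside all current members.

{\em Splitting.} Extend every member $Q=U_\emptyset$ freshly to a cube. If $Q$ has sign $\sigma$, replace it by the vertices $U_J$, $J\ne\emptyset$, with signs $(-1)^{|J|+1}\sigma$. By \eqref{cube} this is a system. By (C1), each old subspace lies in as many positive and as many negative members as before, and each fresh subspace lies in one positive and one negative member. Only the vertices with $|J|=1$ contain an old subspace, and they contain just one. Two members through an old subspace $e$ meet exactly in $e$, because they come from different cubes and share no fresh subspace.

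{\em Elimination.} For every bad $e$ and every pair formed by a positive member $Q^+$ and a negative member $Q^-$ through $e$, extend $Q^+=U_\emptyset$, $Q^-=U_{\{1\}}$ freshly to a cube. This is possible because the multiplicity is $n^{O(1)}$, so the roots form a sparse multiset. Add the other vertices $U_J$ with signs $(-1)^{|J|+1}$; their signed sum is $\partial Q^+-\partial Q^-$. Then delete all negative members through bad subspaces. The result is again a system. It is thin, and since $\cX$ has non--negative coefficients, in a representation of $\cX$ the negative members through $e$ can be paired with distinct positive ones, and each pair can be replaced by the added vertices.

In one of these last cubes, $e$ lies in no added vertex. Every other $t$--subspace of $Q^+$ lies in exactly one, which is positive, and every other $t$--subspace of $Q^-$ lies in exactly one, which is negative. Hence a subspace $e'$ can now be bad only if $e\ne e'\le Q^-$ for a deleted member $Q^-$ through a formerly bad $e$. After splitting, such an $e'$ lay in $Q^-$ and in one positive member containing no old subspace. So it now lies in exactly one positive member, and in as many negative members as there were positive members through $e$. Also $e'\notin\cK\cup\cL$.

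Thus after one transformation every bad subspace lies in exactly one positive member, and after a second one there are no bad subspaces. Let $\cB$ be the sum of the elements $\partial Q$ over the negative members of the final system. This is a sparse set disjoint from $\cK\cup\cL$. Given a representation of $\cX$, the sum $\cB+\cX$ equals the sum of the $\partial Q$ over the positive members used and the negative members not used. Since its coefficients are $0$ and $1$, these blocks form a code.
\end{proof}

\begin{lemma}\label{nibble}
There is $\eps_0>0$, depending only on $q,t,k$, with the following property. If $\cH$ is a set of $t$--subspaces with sparse complement, then some code of blocks inside $\cH$ covers all of $\cH$ except for a set of degree at most $N^{1-\eps_0}$.
\end{lemma}
\begin{proof}
Let $e\in\cH$. By the count in the proof of Lemma \ref{embed}, a proportion $1-o(1)$ of the blocks through $e$ are inside $\cH$, and likewise for the $(k+t)$--subspaces through $e$. Put $d=\gs{n-t}{k-t}=\Theta(N^{k-t})$ and let $d_e$ be the number of blocks through $e$ inside $\cH$. For each of the $\Theta(N^k)$ subspaces $S\ge e$ of dimension $k+t$ inside $\cH$, (D) gives a bounded rational combination of blocks of $S$ which $\partial$ maps to $e$. Let $w_e$ be the average of these combinations.

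Let $w$ be the sum of all blocks inside $\cH$ plus $\sum_{e\in\cH}(d-d_e)w_e$. Then $\partial w=d\,\cH$. A block lies in $O(N^t)$ subspaces $S$, each contributing $o(N^{-t})$ to its coefficient. Hence every block inside $\cH$ has coefficient $1+o(1)$ in $w$. Keep each such block independently with probability half its coefficient. By Chernoff's bound we may assume that every $e\in\cH$ lies in $(1\pm N^{-1/3})d/2$ kept blocks.

The kept blocks form a $\nu$--uniform hypergraph on $\cH$, in which two vertices lie in $O(d/N)$ edges. Apply Lemma \ref{egj} with $\Delta=(1+N^{-1/3})d/2$ and $\beta=1/(2k)$. For every $(t-1)$--subspace $T$, give a block the weight $\omega_T$ equal to the number of its $t$--subspaces through $T$. If $n_T=\Theta(N)$ members of $\cH$ contain $T$, then $|\omega_T|\ge(1-2N^{-1/3})\Delta n_T$. So the matching leaves at most $(2N^{-1/3}+\Delta^{-\eta})n_T$ of them uncovered.
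\end{proof}

\begin{theorem}\label{complete}
Fix $q$, $1\le t<k$ and $\alpha>0$, and let $n$ be sufficiently large. A set $\cL$ of $t$--subspaces of degree at most $q^{(1-\alpha)n}$ is the leave of a code if and only if $\partial V-\cL\in\Lambda$.
\end{theorem}
\begin{proof}
Assume that $\partial V-\cL\in\Lambda$. Take $\cK$ from Proposition \ref{host} with $\eps h<\min\{\alpha,\eps_0\}$, and $\cB$ from Proposition \ref{absorber}. Apply Lemma \ref{nibble} to the complement $\cH$ of $\cK\cup\cB\cup\cL$. By Lemma \ref{embed}, the uncovered members of $\cH$ extend to blocks whose other $t$--subspaces are distinct and lie in $\cK\setminus\cL$. Add these blocks to the code. The leave is now a disjoint union $\cL\cup\cB\cup\cX$ with $\cX\subseteq\cK$. Since $\cB$ is decomposable and $\partial V-\cL\in\Lambda$, we have $\cX\in\Lambda$. Hence $\cB\cup\cX$ is decomposable.
\end{proof}

For $\cL=\emptyset$, Theorem \ref{complete} and Lemma \ref{lattice} give back the existence of $q$--Steiner systems proved in \cite{KSS}.

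\section{On planes of $\PG(n-1,q)$ pairwise meeting in at most a point}\label{main}

{\bf In this section $t=2$.} Unless stated otherwise, $p$--triviality refers to $\Lambda_{2,k}$.

\subsection{Constructing the leaves}

\begin{cor}\label{crit}
Let $\cL$ be a $p$--trivial set of lines whose degree is bounded independently of $n$. Suppose that every point $x$ lies on $[n-1]-[k-1]\rho(x)$ lines of $\cL$, where the $\rho(x)$ are integers whose sum is divisible by $[k]$. If $n$ is large, then $\cL$ is the leave of a code of size $\sum_x\rho(x)/[k]$.
\end{cor}
\begin{proof}
The element $g=\partial V-\cL$ is $p$--trivial, $\partial_1g$ is divisible by $[k-1]$, and $g$ consists of $\gs k2\sum_x\rho(x)/[k]$ lines. Apply Lemma \ref{lattice} and Theorem \ref{complete}.
\end{proof}

\begin{lemma}\label{cubeq}
If $n\ge k+2$ and $T$ is a $(k-1)$--subspace, then $q^3\partial T$ is $p$--trivial.
\end{lemma}
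\begin{proof}
Let $S\ge T$ have dimension $k+2$. Let $g_1$ be the sum of the $\partial Q$ over the blocks of $S$ containing $T$, and $g_2$ the sum over the blocks of $S$ meeting $T$ in dimension $k-2$. A line of $S$ meeting $T$ in dimension $0,1,2$ has coefficient $0$, $1$, $[3]$ in $g_1$ and $[k-1]$, $q[2][k-2]$, $q^2[3][k-3]$ in $g_2$, respectively. Since $[2][k-2]-q[k-3]=[k-1]$, we get
$$
g_2-[k-1]\,\partial S-\big(q[2][k-2]-[k-1]\big)g_1=-q^3[k-1]\,\partial T .
$$
The left hand side is $p$--trivial and $[k-1]$ is prime to $p$.
\end{proof}

\begin{lemma}\label{layers}
Let $V_0\le V$ have even codimension and dimension $m\ge k+1$, and let $0\le b\le q^{m-k+1}$. There is a $p$--trivial set of lines disjoint from $V_0$ such that every point outside $V_0$ lies on exactly $bq^{k-1}$ of them.
\end{lemma}
\begin{proof}
By iteration we may assume that the codimension is $2$. Write $V_0=T\oplus E$ and $V=Z\oplus V_0$, where $\dim T=k-1$ and $E=\GF(q^{m-k+1})$. Identify $Z$ with a $2$--subspace of $E$. Consider the graphs $\ell\le Z\oplus E$ of the maps $z\mapsto\lambda z+\mu z^q$, where $\lambda\in E$ and $\mu$ runs over $b$ elements of $E$. These are $b|E|$ lines, and every point of $Z\oplus E$ outside $E$ lies on $b$ of them.

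For each $\ell$ take the lines of $T+\ell$ disjoint from $T$. Every point of $T+\ell$ outside $T$ lies on $q^{k-1}$ of them, and their sum is
$$
\partial(T+\ell)-\sum_{y\in\ell}\partial(T+y)+q\,\partial T ,
$$
where $y$ runs over the points of $\ell$. All terms but the last are $p$--trivial. Summing over $\ell$, it remains to note that $qb|E|\,\partial T$ is $p$--trivial by Lemma \ref{cubeq}.
\end{proof}

{\bf From here to the end of the section $k=3$.} Call a set of lines of a space {\em perfect} if it is $p$--trivial in that space and every point lies on exactly $q^2$ of its lines.

Let $S$ be a solid and let $\cW$ be the set of lines of a symplectic polar space $\cW(3,q)$ in $S$. Every point of $S$ lies on $q^2$ lines of $\partial S-\cW$. We shall show that a suitable union of copies of this set is $p$--trivial. Identify $S$ with $\GF(q^2)^2$ and let $\cS$ be its regular spread. The forms ${\rm Tr}(a\det(x,y))$, $a\in\GF(q^2)^*/\GF(q)^*$, define $q+1$ symplectic polar spaces $\cW_a$. A line of $\cS$ belongs to all of them and any other line belongs to exactly one, so
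\begin{equation}\label{pencil}
\sum_a\cW_a=\partial S+q\,\cS .
\end{equation}
Let $g$ be an integer combination of lines of $S$ and let $Y$ be a vector space. For $0\ne y\in Y$ let $g\otimes y$ be the image of $g$ under $x\mapsto x\otimes y$. Let $g\otimes Y$ be the sum of the $g\otimes y$ over the points $\langle y\rangle$ of $Y$. Thus $g\otimes Y$ has one copy of $g$ in each solid $S\otimes y$ of the Segre variety of $S\otimes Y$.

\begin{prop}\label{segre}
If $\dim Y$ is large enough in terms of $q$, then $\cW\otimes Y$ is $p$--trivial in $S\otimes Y$.
\end{prop}
\begin{proof}
Write $\equiv$ for congruence modulo $p$--trivial elements. Call $g$ {\em movable} if, for every point $x$ of $S$, it is congruent in $S$ to a combination of lines not through $x$. The set $\cW$ is movable, since $\cW-\partial(x^\perp)$ involves no line through $x$. If $L$ is a line, then $qL$ is movable, since for $x\in L$ the element $qL+\partial S-\sum_{L\le Q\le S}\partial Q$ involves no line through $x$.

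{\em Claim.} There is $y_0=y_0(q)$ such that $g\otimes Y\equiv g\otimes Y'$ whenever $g$ is movable, $Y'\le Y$ and $\dim Y'\ge y_0$.

We may assume that $Y=\langle y\rangle\oplus Y'$. The abelian group $\Gamma=\Hom(S,S\otimes Y')$ acts linearly on $S\otimes Y$: the element $\gamma$ fixes $S\otimes Y'$ pointwise and sends $x\otimes y$ to $x\otimes y+\gamma(x)$. So the congruence classes form a module over the commutative ring $\mathbb Z\Gamma$. Let $\mathfrak a$ be the annihilator of the class of $g\otimes y$. By Lemma \ref{cubeq}, $q^3\in\mathfrak a$.

For $T\le S$ let $I_T$ be the ideal generated by the elements $\gamma-1$ with $\gamma(T)=0$. A map vanishing on $T\cap T'$ is the sum of one vanishing on $T$ and one vanishing on $T'$. Hence $I_T+I_{T'}=I_{T\cap T'}$. The ideal $I_L$ annihilates the line $L\otimes y$. As $g$ is movable, it follows that
$$
\prod_{L\not\ni x}I_L\subseteq\mathfrak a\qquad\mbox{for every point $x$ of $S$.}
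$$
Let $\sigma$ run over the functions assigning to each point $x$ of $S$ a line of $S$ not through $x$, and let $w=w(q)$ be their number. Repeated use of $(I+J)(I'+J)\subseteq II'+J$ gives
$$
\prod_\sigma\ \sum_xI_{\sigma(x)}\ \subseteq\ \sum_x\ \prod_{L\not\ni x}I_L\ \subseteq\ \mathfrak a .
$$
For each $\sigma$ the lines $\sigma(x)$ have no common point, so $\sum_xI_{\sigma(x)}$ is the augmentation ideal $I_0$. Therefore $I_0^w\subseteq\mathfrak a$.

The maps $x\mapsto x\otimes z$, $z\in Y'$, form a subgroup of $\Gamma$. The sum of its elements in $\mathbb Z\Gamma$ is a product of $\dim Y'$ factors, each congruent to $q$ modulo $I_0$. So it lies in $\mathfrak a$ if $\dim Y'\ge w+2$. This sum sends $g\otimes y$ to $g\otimes Y-g\otimes Y'$, and the claim follows.

Now let $Y=Y_1\oplus Y_2$ with $\dim Y_i\ge y_0$, let $g$ be movable and let $\tau\in\GL(S)$. By the claim, $g\otimes Y_1\equiv g\otimes Y_2$. Apply the automorphism of $S\otimes Y$ which is $\tau\otimes1$ on $S\otimes Y_1$ and the identity on $S\otimes Y_2$. We get $\tau g\otimes Y_1\equiv g\otimes Y_2$, and so, by the claim again,
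$$
\tau g\otimes Y\equiv g\otimes Y .
$$
In particular the class of $qL\otimes Y$ does not depend on $L$. Summing over the lines of a plane gives $[3]\,qL\otimes Y\equiv0$, hence $qL\otimes Y\equiv0$. Likewise all $\cW_a\otimes Y$ are congruent to $\cW\otimes Y$, and \eqref{pencil} gives $(q+1)\,\cW\otimes Y\equiv0$.
\end{proof}

\begin{cor}\label{perfect}
There is a multiple $d=d(q)$ of $4$ such that every space of even dimension at least $d$ has a perfect set of lines.
\end{cor}
\begin{proof}
Let $y$ be large and odd, $d=4y$, $S=\GF(q^4)$ and $Y=\GF(q^y)$. Then $S\otimes Y=\GF(q^d)$. By Proposition \ref{segre} the set $(\partial S-\cW)\otimes Y$ is $p$--trivial. It has $q^2$ lines through each point of the multiplicative subgroup $S^*Y^*$ and none through the other points. Its multiples by coset representatives of this subgroup together form a perfect set. Larger even dimensions are reached by Lemma \ref{layers} with $b=1$.
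\end{proof}

\begin{cons}\label{c2}
Let $R$ have dimension $d+1$ and let $v$ be a point of $R$. Take a spread of solids in $R/v$, and in each solid a copy of $\cW_a\setminus\cS$. Every point of $R/v$ lies on $q$ of the lines obtained. They correspond to planes of $R$ through $v$, and we let $\cL(R,v)$ be the set of lines of these planes not through $v$. Every point of $R$ other than $v$ lies on $q^2$ lines of $\cL(R,v)$.

The set $\cL(R,v)$ is $p$--trivial. Indeed, let $g$ be the sum of the lines of $R$ through $v$. Then $\cL(R,v)+qg\in\Lambda$, and $q[d-2]\,g=\sum_{v\le Q\le R}\partial Q-\partial R$ is $p$--trivial.
\end{cons}

\begin{lemma}\label{special}
For all large even $n$ there are a point $v$ and a $p$--trivial set of lines of $V$ having $q^4$ lines through $v$ and $q^2$ lines through every other point.
\end{lemma}
\begin{proof}
Fix $a\ge0$ such that $D(q,1,d)$ divides $a+q^2-1$. Choose $q^2$ subspaces of dimension $d$ and $a$ subspaces of dimension $d+1$, pairwise meeting exactly in $v$. Choose $b$ further subspaces of dimension $d+2$, disjoint from each other and from the previous ones. The set $\cT$ of points covered by all these subspaces has size
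$$
|\cT|=1+q^2([d]-1)+aq[d]+b[d+2]\equiv1-q^2+b(q+1)\pmod{[d]}.
$$
Since $q+1$ divides $[n]$ and $1-q^2$, we can take $0\le b<[d]$ with $|\cT|\equiv[n]\pmod{[d]}$.

As a sum of points, $\cT$ is the sum of the chosen subspaces minus $(a+q^2-1)v$. Hence $\partial_1V-\cT$ is $p$--trivial with respect to $\Lambda_{1,d}$, and by Lemma \ref{lattice} it lies in $\Lambda_{1,d}$. The size of $\cT$ is bounded. So Theorem \ref{complete}, with $(1,d)$ in place of $(t,k)$, partitions the points outside $\cT$ into $d$--subspaces.

Place a perfect set on each of our subspaces of dimension $d$ or $d+2$, and the set $\cL(R,v)$ on each subspace $R$ of dimension $d+1$. No two of the subspaces share a line, and the union is as required.
\end{proof}

\subsection{The value of $\cA_q(n,4;3)$}

The linkage constructions of \cite{CMP, Ku} and the expurgation--augmentation method of \cite{AHL} give explicit codes. For fixed $q$ and growing $n$ the lower bounds proved there miss the upper bound by a constant factor, while \cite{BE} misses it by $o(q^{2n})$. We can now close this gap.

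Let $\lambda_q$ be the smallest size of a $p$--trivial set of lines, in a space of any dimension over $\GF(q)$, whose size is congruent to $1$ modulo $[3]$ and which has a multiple of $q+1$ lines through every point.

\begin{theorem}\label{planes}
For every prime power $q$ and all sufficiently large $n$,
$$
(q^2+q+1)\,\cA_q(n,4;3)=
\begin{cases}
\dfrac{[n]([n-1]-q^2)}{q+1} & \mbox{if } n\equiv0\pmod 6,\\[2ex]
\dfrac{[n]([n-1]-q^2)}{q+1}-q^3+q^2 & \mbox{if } n\equiv2\pmod 6,\\[2ex]
\dfrac{[n]([n-1]-q^2)}{q+1}-q^3 & \mbox{if } n\equiv4\pmod 6,\\[2ex]
\dfrac{[n][n-1]}{q+1} & \mbox{if } n\equiv1,3\pmod 6,\\[2ex]
\dfrac{[n][n-1]}{q+1}-\lambda_q & \mbox{if } n\equiv5\pmod 6.
\end{cases}
$$
Moreover $q^3+q^2+q+1\le\lambda_q\le q^6+q^4+q^3+q^2$.
\end{theorem}
\begin{proof}
The cases $n\equiv1,3\pmod 6$ are in \cite{KSS}. In every case the displayed fraction is $[n]B_n$. Using $q^3\equiv1\pmod{[3]}$, we find that $[n]B_n$ is congruent modulo $[3]$ to $0$, $q^3-q^2$, $q^3$, $q^3$ according as $n\equiv0,2,4,5\pmod 6$. By Lemma \ref{gap} we have $q^3-[3]\notin\Sigma$. Since $q^2\in\Sigma$, also $q^3-q^2-[3]\notin\Sigma$. As $[3]\in\Sigma$, it follows from \eqref{kk} that every code $\cC$ satisfies
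\begin{equation}\label{upper}
[n]B_n-[3]\,|\cC|\ \ge\ 0,\quad q^3-q^2,\quad q^3,\quad q^3
\end{equation}
in these four cases, respectively. For the lower bounds we use Corollary \ref{crit}. If $n$ is even, a point $x$ on $q^2$ lines of $\cL$ has $\rho(x)=B_n$.

\medskip
\fbox{$n\equiv0\pmod 6$.}
\medskip

\noindent
Take a perfect set, given by Corollary \ref{perfect}. Then $\sum\rho(x)=[n]B_n$.

\medskip
\fbox{$n\equiv2\pmod 6$.}
\medskip

\noindent
Take the set of Lemma \ref{special}. Then $\rho(v)=B_n-(q^3-q^2)$, and so $\sum\rho(x)=[n]B_n-q^3+q^2$.

\medskip
\fbox{$n\equiv4\pmod 6$.}
\medskip

\noindent
Let $Q$ be a plane in a solid $V_0$. Take $\partial V_0-\partial Q$ together with the set of Lemma \ref{layers} for $b=1$. The $q^3$ points of $V_0$ outside $Q$ lie on $q^2+q+1$ lines, and all other points lie on $q^2$ lines. Hence $\sum\rho(x)=[n]B_n-q^3$.

\medskip
\fbox{$n\equiv5\pmod 6$.}
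\medskip

\noindent
Here $[n]B_n=\gs n2\equiv1\pmod{[3]}$ and $q+1$ divides $[n-1]$. So the leave of any code is one of the sets in the definition of $\lambda_q$. Conversely, a set of size $\lambda_q$ as in that definition embeds in $V$ for large $n$, and it is a leave by Corollary \ref{crit}. This proves the formula.

For $n=5$, the dual of a partial line spread of size $q^3+1$ is a code whose leave has $q^6+q^4+q^3+q^2$ lines. This bounds $\lambda_q$ from above. By \eqref{upper}, it remains to show that no leave $\cL$ has size $q^3$. A plane has $0$ or $q^2+q$ lines outside a hyperplane $H$. The total number $q^{n-2}[n-1]$ of lines outside $H$ is also a multiple of $q^2+q$. So, if $|\cL|=q^3$, the number of lines of $\cL$ in $H$ is congruent to $q^3$, and hence to $q$, modulo $q^2+q$. But its average over all hyperplanes is $q^3[n-2]/[n]<q$, a contradiction.
\end{proof}

\begin{remark}
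For $q=2$ and large even $n$ the theorem reads
$$
21\,\cA_2(n,4;3)=(2^n-1)(2^{n-1}-5)-c',
$$
with $c'=0,12,24$ for $n\equiv0,2,4\pmod 6$. We have not determined $\lambda_q$; our bounds leave $q^4-q^3+q^2$ possible values. Some threshold for $n$ is necessary, since the formula would give $81$ for $\cA_2(6,4;3)=77$. The threshold produced by our proof depends on $q$ and is very large, so the theorem says nothing about small cases such as $n=7$ or $n=9$.
\end{remark}

\section{Codes with other parameters}\label{other}

\subsection{Subspaces pairwise meeting in at most a point}

Let $t=2$ and $k\ge3$, and let $r$ and $B_n$ be as in Section \ref{pre}. Throughout the range covered by \cite{NS}, the Johnson bound is sharp up to an additive constant.

\begin{theorem}
Fix $q$ and $k\ge3$, and let $n$ be large with $[r]<k-1$. Then
$$
\cA_q(n,2k-2;k)=\frac{[n]}{[k]}\,\cA_q(n-1,2k-2;k-1)-O(1).
$$
If moreover $n\equiv k+r\pmod{k(k-1)}$, then
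$$
\cA_q(n,2k-2;k)=\frac{[n]B_n-q^k[r]}{[k]}.
$$
\end{theorem}
\begin{proof}
Choose $m\equiv n\pmod{k(k-1)}$ with $k\le m<k^2$. Then $n-m$ is even and $m\ge k+r$. Let $Q$ be a block in an $m$--subspace $V_0$. Let $\cL$ consist of $\partial V_0-\partial Q$ and, if $r>0$, of the set of Lemma \ref{layers} for $b=[r]$. Then $\rho(x)$ equals $B_n$ outside $V_0$, equals $B_n-B_m$ on $V_0\setminus Q$ and equals $B_n-B_m+1$ on $Q$. Hence
$$
\sum_x\rho(x)=[n]B_n-[m]B_m+[k].
$$
Modulo $[k]$ we have $[n]\equiv[m]$ and $[k-1]B_n\equiv[k-1]B_m$, and $[k-1]$ is invertible. So the sum is divisible by $[k]$, and Corollary \ref{crit} gives the first assertion. If $m=k+r$, then $B_m=1$ and the sum is $[n]B_n-q^k[r]$. A code with one more word would give $q^k[r]-[k]\in\Sigma$ by \eqref{kk}, contrary to Lemma \ref{gap}.
\end{proof}

\subsection{The gap to the packing bound}

We conclude by replacing the error term $o(q^{tn})$ of \cite{BE} with its true order of magnitude.

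\begin{theorem}
Fix $q$ and $1\le t<k$, and put $\delta=k-t+1$. Let $n$ be large, suppose that \eqref{div} fails for some $i<t$, and let $i$ be the largest such index. Then
$$
\cA_q(n,2\delta;k)=\gs nt\Big/\gs kt-\Theta(q^{in}),
$$
with implied constants depending only on $q$ and $k$.
\end{theorem}
\begin{proof}
As \eqref{div} fails, every $i$--subspace lies in a member of the leave of any code. So every leave has size $\Omega(N^i)$, where $N=q^n$. We construct one of size $O(N^i)$.

Let $\ell\ne p$ be a prime and write $D=\ell^aD_\ell$ with $a\ge1$ and $\ell\nmid D_\ell$. Let $b$ be a large constant, let $m$ be the order of $q$ modulo $\ell^b$, and choose $s\equiv n\pmod m$ with $t\le s<t+m$. For $1\le j\le s-t$, the numbers $q^{n-s+j}-1$ and $q^j-1$ are congruent and non--zero modulo $\ell^b$. Hence $\gs{n-t}{s-t}$ is prime to $\ell$. Also, since $b$ is large, $\gs{s-j}{t-j}\equiv\gs{n-j}{t-j}\pmod{\ell^a}$ for $j<t$. By (D), each $\gs{k-j}{t-j}$ divides $D$. By the choice of $i$, it therefore divides $D_\ell\gs{s-j}{t-j}$ for $i<j<t$.

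Let $\Psi$ be an integer combination of $s$--subspaces. Then $D_\ell\,\partial\Psi$ is $p$--trivial by (D), and $\partial_j\partial\Psi=\gs{s-j}{t-j}\partial_j\Psi$. So, by Lemma \ref{lattice}, the class of $D_\ell\,\partial\Psi$ modulo $\Lambda$ depends only on $\partial_0\Psi,\dots,\partial_i\Psi$ modulo $D$. These classes thus form an $\ell$--group $G$ of order $D^{O(N^i)}$. Taking for $\Psi$ the sum of all $s$--subspaces, we see that $G$ contains the class of $D_\ell\,\partial V$.

Note that $\partial_i\Psi$ determines $\partial_j\Psi$ for $j\le i$. By Proposition \ref{host}, 2), with $(i,s)$ in place of $(t,k)$, the group $G$ is generated by the classes $D_\ell\,\partial S$, with $S$ in a set having $n^{O(1)}$ members through every $i$--subspace. (For $i=0$ a single $S$ suffices.) Among these generators, $\log_2|G|=O(N^i)$ already generate $G$.

The class of $\partial V$ has order prime to $p$, so it is an integer combination of the classes of the elements $D_\ell\,\partial V$. Reducing coefficients modulo $D$, we obtain a multiset $\cX$ of $O(N^i)$ subspaces of dimension $t$ with $\partial V+\cX\in\Lambda$. It has degree $n^{O(1)}$, because $i\le t-1$. Extend every member of $\cX$ freshly to a block, and let $\cL$ be the set of fresh $t$--subspaces. Then $\cL$ is sparse, $|\cL|=O(N^i)$ and $\cX+\cL\in\Lambda$. Hence $\partial V-\cL\in\Lambda$, and $\cL$ is a leave by Theorem \ref{complete}.
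\end{proof}

\end{document}
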